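\documentclass{article}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cc}{\mathrm{Conf}_{n}(\CC)}
\newcommand{\pc}{\mathrm{PConf}_{n}(\CC)}
\newcommand{\tc}{\mathcal{T}_n(\CC)}
\newcommand{\Tc}{\widetilde{\mathcal{T}}_n(\CC)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted cohomology of configuration spaces and spaces of maximal tori via colorings}
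\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's generating functions for the twisted Betti numbers of the configuration space of $n$ points in $\CC$ and of the space of maximal tori in $\mathrm{GL}_n(\CC)$. The only topological input is the pair of cohomology rings computed by Arnol'd and Borel. Each coloring of the $n$ points with $q$ colors defines an endomorphism of Arnol'd's ring. These endomorphisms add up to $q^{n-i}$ in degree $i$, and each of them, composed with a permutation, has Lefschetz number $0$ or $1$. These two observations replace \'etale cohomology in the original proof, and the homology of the partition lattice in the combinatorial one.
\end{abstract}

\section{Introduction}

This paper concerns two spaces with a free action of the symmetric group $S_n$. One is the space $\pc$ of $n$-tuples of distinct complex numbers, with quotient $\cc$. The other is the space $\Tc$ of $n$-tuples of independent lines in $\CC^n$, whose quotient $\tc$ parametrizes the maximal tori of $\mathrm{GL}_n(\CC)$.

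Write $\widetilde Y\to Y$ for either covering. A representation of $S_n$ with character $P$ determines a local system on $Y$, and by transfer its Betti numbers are
\begin{equation}\label{transfer}
\dim H^i(Y;P)=\frac1{n!}\sum_{\s\in S_n}P(\s)\,\tr\big(\s\mid H^i(\widetilde Y;\QQ)\big).
\end{equation}
As usual, this formula extends the notation to every class function $P:S_n\to\QQ$. Chen \cite{Chen} determined all of these numbers by counting points over finite fields.

\begin{question}[\textbf{A direct computation}]
Can the twisted Betti numbers be read off from the generators and relations of $H^*(\widetilde Y;\QQ)$?
\end{question}

We show that they can, in a few lines for each space.

\subsection{The generating functions.}

Let $X_k(\s)$ count the $k$-cycles of a permutation $\s$. Given nonnegative integers $\ld=(\ld_1,\dots,\ld_l)$, put $\ld_k=0$ for $k>l$ and
\[\binom X\ld:=\prod_{k=1}^l\binom{X_k}{\ld_k}.\]
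These functions span the class functions on each $S_n$. With $\mu$ the M\"obius function, the necklace polynomials are $M_k(q):=\frac1k\sum_{j\mid k}\mu(k/j)\,q^j$. Our goal is Theorem 1 of \cite{Chen}.

\begin{thm}[\textbf{Chen's generating functions}]\label{main}
For every $\ld$, the following identities hold between formal power series in $z$ and $t$.
\begin{align*}
&\textup{(I)}\quad \sum_{n,i\ge0}\dim H^i\Big(\cc;\binom X\ld\Big)(-z)^it^n\\
&\hspace{9em}=\frac{1-zt^2}{1-t}\prod_{k=1}^l\binom{M_k(z^{-1})}{\ld_k}\bigg(\frac{(tz)^k}{1+(tz)^k}\bigg)^{\ld_k},\\[1ex]
&\textup{(II)}\quad \sum_{n,i\ge0}\frac{\dim H^{2i}\big(\tc;\binom X\ld\big)}{(1-z)(1-z^2)\cdots(1-z^n)}\,z^it^n\\
&\hspace{9em}=\prod_{k=1}^l\frac1{\ld_k!}\bigg(\frac{t^k}{k(1-z^k)}\bigg)^{\ld_k}\cdot\prod_{j=0}^\infty\frac1{1-tz^j}.
\end{align*}
\end{thm}

\begin{rmk}[\textbf{Stability and recurrence}]
Chen deduces from Theorem \ref{main}, by manipulating series, that the stable twisted Betti numbers are linearly recurrent in $i$, and asks for a topological proof of this \cite[Remark 3]{Chen}. The argument below gives a proof with no algebraic geometry in it.
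\end{rmk}

\paragraph{Method: summing over colorings.}
The difficulty lies in part (I). A Lefschetz number sees only the parity of the degree, so one needs an operator that separates the degrees. In the arithmetic proof this is Frobenius. We use instead the sum of the $q^n$ endomorphisms of $H^*(\pc;\QQ)$ obtained by coloring the points and killing each generator that joins two different colors. Part (II) needs no such device. It follows from classical invariant theory, and we claim no novelty for the proof in Section \ref{tori}.

\subsection{A trace formula for periodic sequences.}

Write $[m]=\{1,\dots,m\}$. For a positive integer $q$, let $K_q$ be the set of periodic sequences $w:\ZZ\to[q]$, and let $F$ be the shift, $(Fw)(j)=w(j+1)$. If $C\subset K_q$ is finite and $F$-invariant, let $\s_C$ be the permutation of $C$ induced by $F$, viewed as a conjugacy class in $S_{|C|}$.

\begin{thm}[\textbf{Trace formula}]\label{trace}
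For every integer $q\ge1$ and every class function $P$ on $S_n$,
\[\sum_i(-1)^i\dim H^i(\cc;P)\,q^{n-i}=\sum_{\substack{C\subset K_q\\ FC=C,\ |C|=n}}P(\s_C).\]
\end{thm}

When $q$ is a prime power, the shift on $K_q$ and Frobenius on $\fqbar$ have the same number of orbits of each size. Theorem \ref{trace} then becomes the twisted Grothendieck--Lefschetz formula of Church--Ellenberg--Farb \cite[Proposition 4.1]{CEF}, which \cite{Chen} takes as its starting point.

\begin{rmk}[\textbf{Related works}]
The proof in \cite{CEF} uses the trace formula in \'etale cohomology, comparison with singular cohomology, and the Frobenius eigenvalues found by Lehrer \cite{L92} and Kim \cite{Kim}. The closest earlier work is that of Hyde \cite{Hyde}, who avoids these tools by quoting a product formula for the character of $H^*(\pc;\QQ)$ \cite[Theorem 2.17]{HR}. That formula goes back to Lehrer \cite{L87}. It is obtained by identifying the cohomology with the Whitney homology of the partition lattice \cite{OS,LS,SW} and computing the characters of the latter \cite{CHR}. Howe \cite[Appendix A]{Howe} derives a Hodge-theoretic version of Chen's count from a formula of Getzler. We use none of these results, and Lehrer's formula comes out as a by-product (Section \ref{examples}). For tori, Fulman--Jim\'enez Rolland--Wilson \cite{FJW} reprove the point-counting formula with symmetric functions, and give the type B/C analogs of (II) and of (\ref{coinv}) below.
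\end{rmk}

\begin{rmk}[\textbf{Sources of the ingredients}]
Lemma \ref{sum} is a linear form of the count behind Whitney's expansion of the chromatic polynomial \cite{Whitney}. In the language of Hopf monoids, the operator in it is a convolution power of the identity \cite{AM}. The derivation $\partial$ is that of Orlik--Solomon \cite{OS}, and its use as a contracting homotopy in Lemma \ref{zero one} is standard \cite{Yuz}. Reading colors along cycles is familiar from Gessel--Reutenauer \cite{GR}. Proposition \ref{count} is the count of Fulman \cite{Fulman} and Chen. Felder--Veselov \cite{FV} computed the ungraded character from Lefschetz numbers, with complex conjugation as the auxiliary map. To our knowledge, the combination of Lemmas \ref{sum} and \ref{zero one} is new.
\end{rmk}

\section{Cohomology of configuration spaces via colorings}

We prove Theorem \ref{trace} and then part (I) of Theorem \ref{main}. The one result we quote is the following description of the cohomology ring.

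\subsection{General set-up}

Let $A=H^*(\pc;\QQ)$. For distinct $a,b\in[n]$, let $\om_{ab}=\om_{ba}\in A^1$ be the class of $\frac1{2\pi\sqrt{-1}}\,d\log(x_a-x_b)$. Permutations act by $\s\om_{ab}=\om_{\s a,\s b}$.

\begin{thm*}[\textbf{Arnol'd} \cite{Arnold}]
The ring $A$ is the exterior algebra on the $\om_{ab}$ modulo the elements
\[r_{abc}=\om_{ab}\om_{bc}+\om_{bc}\om_{ca}+\om_{ca}\om_{ab}\qquad(a,b,c\text{ distinct}).\]
The monomials $\om_{a_1b_1}\cdots\om_{a_ib_i}$ with $b_1<\dots<b_i$ and $a_s<b_s$ for all $s$ form a basis of $A^i$.
\end{thm*}

We define two kinds of operators on $A$. First, the exterior algebra has a graded derivation $\partial$ of degree $-1$ with $\partial\om_{ab}=1$. It descends to $A$ because
\[\partial r_{abc}=(\om_{bc}-\om_{ab})+(\om_{ca}-\om_{bc})+(\om_{ab}-\om_{ca})=0.\]
Second, a \emph{coloring} $f:[n]\to[q]$ defines an algebra endomorphism $E_f$ by
\[E_f(\om_{ab})=\begin{cases}\om_{ab}&\text{if }f(a)=f(b),\\0&\text{otherwise.}\end{cases}\]
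This also descends to $A$. If $a,b,c$ have the same color, then $r_{abc}$ is fixed. If not, at most one of $\om_{ab},\om_{bc},\om_{ca}$ survives, so $r_{abc}$ is killed.

\subsection{Connecting colorings and topology}

\begin{lemma}\label{sum}
The operator $\sum_{f:[n]\to[q]}E_f$ acts on $A^i$ as the scalar $q^{n-i}$.
\end{lemma}

\begin{proof}
A basis monomial $\om_{a_1b_1}\cdots\om_{a_ib_i}$ is fixed by $E_f$ if $f(b_s)=f(a_s)$ for all $s$, and is killed otherwise. To build such an $f$, choose $f(1),\dots,f(n)$ in order. The value is forced at $b_1,\dots,b_i$ and is free at the other $n-i$ places.
\end{proof}

For a linear map $\varphi:A\to A$ preserving degrees, put $L(\varphi)=\sum_i(-1)^i\tr(\varphi\mid A^i)$. Given a permutation $\s$ and a coloring $f$, the \emph{itinerary} of $a\in[n]$ is the sequence $w_a\in K_q$ with $w_a(j)=f(\s^ja)$.

\begin{lemma}\label{zero one}
If the itineraries $w_1,\dots,w_n$ are distinct, then $L(\s E_f)=1$. Otherwise $L(\s E_f)=0$.
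\end{lemma}

\begin{proof}
Let $\varphi=\s E_f$, an algebra endomorphism, and let $m$ be the order of $\s$. Then $\varphi^m$ fixes $\om_{ab}$ if $w_a=w_b$, and kills it otherwise.

If the itineraries are distinct, $\varphi^m$ kills every generator. So $\varphi$ is nilpotent on $A^i$ for $i>0$, and only $A^0=\QQ$ contributes to $L(\varphi)$.

If $w_a=w_b$ with $a\ne b$, put $\eta=\sum_{j=0}^{m-1}\om_{\s^ja,\s^jb}$. Then $\varphi\eta=\eta$, $\eta^2=0$ and $\partial\eta=m$. Whenever $\eta x=0$ we have
\[0=\partial(\eta x)=mx-\eta\,\partial x,\]
so $x\in\eta A$. Hence multiplication by $\eta$ is an isomorphism $A/\eta A\to\eta A$. It commutes with $\varphi$ and raises degrees by one, so the contributions of $\eta A$ and $A/\eta A$ to $L(\varphi)$ cancel.
\end{proof}

\subsection{Proof of Theorem \ref{trace}}

By (\ref{transfer}) and the two lemmas,
\[\sum_i(-1)^i\dim H^i(\cc;P)\,q^{n-i}=\frac1{n!}\sum_{\s,f}P(\s)L(\s E_f)=\frac1{n!}{\sum_{\s,f}}'P(\s),\]
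where the last sum runs over the pairs $(\s,f)$ with distinct itineraries. Since $Fw_a=w_{\s a}$, such a pair gives an ordering $(w_1,\dots,w_n)$ of an $F$-invariant set $C$, and $\s$ lies in the class $\s_C$. Every ordering of an invariant $n$-element set comes from exactly one pair, namely the one defined by $w_{\s a}=Fw_a$ and $f(a)=w_a(0)$. Each $C$ has $n!$ orderings, and the theorem follows.
\qed

\subsection{Proof of Theorem \ref{main}, (I)}

It remains to count invariant sets.

\begin{prop}\label{count}
Let $F$ permute a set $K$, with a finite number $M_k$ of orbits of each size $k\ge1$, and let $Z(t)=\prod_k(1-t^k)^{-M_k}$. Summing over the finite $F$-invariant sets $C\subset K$, we have
\[\sum_C\binom X\ld(\s_C)\,t^{|C|}=\frac{Z(t)}{Z(t^2)}\prod_{k=1}^l\binom{M_k}{\ld_k}\bigg(\frac{t^k}{1+t^k}\bigg)^{\ld_k}.\]
\end{prop}

\begin{proof}
The left side counts finite unions of orbits in which $\ld_k$ orbits of size $k$ are marked, for each $k$. Choose the marked orbits first, then include or omit each of the others. This gives $\prod_{k\ge1}\binom{M_k}{\ld_k}t^{k\ld_k}(1+t^k)^{M_k-\ld_k}$. Finally, $\prod_k(1+t^k)^{M_k}=Z(t)/Z(t^2)$.
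\end{proof}

On $K_q$ the map $F^m$ has $q^m$ fixed points, so $\sum_{k\mid m}kM_k=q^m$. Thus $M_k=M_k(q)$ by M\"obius inversion, and $\log Z(t)=\sum_{m\ge1}q^mt^m/m$, that is, $Z(t)=1/(1-qt)$. Theorem \ref{trace} and Proposition \ref{count} now give
\[\sum_{n,i}(-1)^i\dim H^i\Big(\cc;\binom X\ld\Big)q^{n-i}t^n=\frac{1-qt^2}{1-qt}\prod_{k=1}^l\binom{M_k(q)}{\ld_k}\bigg(\frac{t^k}{1+t^k}\bigg)^{\ld_k}\]
for every positive integer $q$. On both sides the coefficient of $t^n$ is a polynomial in $q$, so the identity holds with $q$ an indeterminate. Substituting $z^{-1}$ for $q$ and $tz$ for $t$ yields (I).
\qed

\subsection{Examples}\label{examples}

Nothing in this subsection is needed for the proofs.

\medskip\noindent\textbf{Example 1: a single permutation.}
By Lemmas \ref{sum} and \ref{zero one}, the number $\sum_i(-1)^i\tr(\s\mid A^i)q^{n-i}$ counts the colorings with distinct itineraries. For a $3$-cycle in $S_3$ these are the $q^3-q$ nonconstant colorings, so its traces on $A^0,A^1,A^2$ are $1,0,-1$. In general, such a coloring assigns to each $k$-cycle its own orbit of size $k$ in $K_q$, with one of $k$ starting points. This is Lehrer's formula \cite{L87}:
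\[\sum_i(-1)^i\tr(\s\mid A^i)\,q^{n-i}=\prod_{k\ge1}\ \prod_{j=0}^{X_k(\s)-1}k\big(M_k(q)-j\big).\]

\medskip\noindent\textbf{Example 2: varieties over finite fields.}
Take $K=V(\fqbar)$ for a variety $V$, with $F$ the Frobenius map. Then $Z(t)$ is the zeta function of $V$, and Proposition \ref{count} is the weighted point-count of \cite[Theorem 3]{Chen}.

\medskip\noindent\textbf{Example 3: a geometric model.}
Replace $\CC$ by a closed disk $D$, and choose homotheties $h_1,\dots,h_q$ of $D$ onto disjoint subdisks. The map $(x_a)_a\mapsto(h_{f(a)}(x_{\s a}))_a$ preserves $\mathrm{PConf}_n(D)$ and induces $\s E_f$ on cohomology. As a contraction of $D^n$ it has one fixed point, whose coordinates are distinct exactly when the itineraries are. So Lemma \ref{zero one} says that the Lefschetz number counts the fixed points in $\mathrm{PConf}_n(D)$.

\section{Cohomology of $\tc$ via symmetric polynomials}\label{tori}

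For tori, the cohomology is compared with a polynomial ring, where traces can be read off from monomials.

\subsection{General set-up}

Let $S=\QQ[y_1,\dots,y_n]$, with $S_n$ permuting the variables. The subring $\Lambda$ of symmetric polynomials is a polynomial ring on generators of degrees $1,\dots,n$, and $S$ is a free graded $\Lambda$-module (see \cite{Chevalley}). Let $I\subset S$ be the ideal generated by the symmetric polynomials without constant term.

\begin{thm*}[\textbf{Borel} \cite{Borel}]
Sending $y_a$ to the first Chern class of the $a$-th line gives an $S_n$-equivariant isomorphism $S/I\cong H^*(\Tc;\QQ)$ that doubles degrees.
\end{thm*}

\subsection{Proof of Theorem \ref{main}, (II)}

Choose a graded $S_n$-stable complement $R$ to $I$ in $S$. By freeness, multiplication $\Lambda\otimes R\to S$ is an isomorphism of graded representations. A permutation $\s$ acts trivially on $\Lambda$. On $S$ it permutes the monomials, fixing those whose exponents are constant along its cycles. Comparing graded traces gives
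\begin{equation}\label{coinv}
\frac{\sum_i\tr\big(\s\mid H^{2i}(\Tc;\QQ)\big)z^i}{(1-z)(1-z^2)\cdots(1-z^n)}=\prod_{k\ge1}(1-z^k)^{-X_k(\s)}.
\end{equation}
If $\sum_kkm_k=n$, the proportion of $S_n$ with $X_k=m_k$ for all $k$ is $\prod_k1/(k^{m_k}m_k!)$. Put $u_k=t^k/\big(k(1-z^k)\big)$. By (\ref{transfer}) and (\ref{coinv}), the left side of (II) equals
\[\prod_{k\ge1}\sum_{m\ge0}\binom m{\ld_k}\frac{u_k^m}{m!}=\prod_{k=1}^l\frac{u_k^{\ld_k}}{\ld_k!}\cdot\exp\Big(\sum_{k\ge1}u_k\Big).\]
This is the right side of (II), because
\[\sum_{k\ge1}u_k=\sum_{j\ge0}\sum_{k\ge1}\frac{(tz^j)^k}k=\sum_{j\ge0}\log\frac1{1-tz^j}.\]
\qed

\end{document}
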